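\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Kb}{\mathbb K}
\newcommand{\As}{\mathscr A}
\newcommand{\Bs}{\mathscr B}
\newcommand{\Fs}{\mathscr F}
\newcommand{\Ds}{\mathscr D}
\newcommand{\Ss}{\mathscr S}
\newcommand{\Gf}{\mathfrak G}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\1}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title{Equivalent Norms on Lipschitz Domains from Taylor's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E35 (primary), 42B15 and 42B25 (secondary)}

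\begin{document}

\begin{abstract}
Shi and Yao proved that
$\|f\|_{\mathscr A_{pq}^s(\Omega)}\approx\sum_{|\alpha|\le m}
\|\partial^\alpha f\|_{\mathscr A_{pq}^{s-m}(\Omega)}$
for Besov and Triebel--Lizorkin spaces on a bounded Lipschitz domain $\Omega$.
We give a one-page proof for their full range of indices. It uses Taylor's
formula, the Fourier multiplier theorem on $\mathbb R^n$ and a partition of
unity, and it needs no extension theorem. The same kernels also shorten the
proofs of their results on anti-derivatives and on Rychkov-type operators.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is a short proof of the following theorem of Shi and Yao
\cite[Theorem~1.1]{SY}.

\begin{thm}[Equivalent norms]\label{Thm:Main}
Let $\As\in\{\Bs,\Fs\}$, $s\in\R$ and $0<p,q\le\infty$, with $p<\infty$ if
$\As=\Fs$. For each bounded Lipschitz domain $\Omega\subset\R^n$ and each integer
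$m\ge1$ there is a $C=C(\Omega,p,q,s,m)>0$ such that
\begin{equation}\label{Eqn:Main}
 C^{-1}\|f\|_{\As_{pq}^s(\Omega)}
 \le\sum_{|\alpha|\le m}\|\partial^\alpha f\|_{\As_{pq}^{s-m}(\Omega)}
 \le C\|f\|_{\As_{pq}^s(\Omega)},\qquad f\in\Ds'(\Omega).
\end{equation}
In particular, if one of these quantities is finite then so are the others.
\end{thm}

The spaces on $\Omega$ are defined by restriction, which makes the second
inequality easy. For the first, we are given an extension
$g_\alpha\in\As_{pq}^{s-m}(\R^n)$ of each $\partial^\alpha f$. These extensions
have no relation to one another outside $\Omega$, and from them we must produce
an extension of $f$ with $m$ more derivatives.

The proof in \cite{SY} starts from Rychkov's extension operator and moves
derivatives through it. We instead write down the required extension directly
from the $g_\alpha$, as Calder\'on \cite{Cal} did for $W^{m,p}(\Omega)$.

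\subsection{The convolution kernels}

For $\sigma\in\R$, let $S^\sigma$ be the class of $a\in C^\infty(\R^n)$ such that
$|\partial^\beta a(\xi)|\le C_\beta(1+|\xi|)^{\sigma-|\beta|}$ for all $\beta$.
By a \emph{finite cone} we mean a compact set
\[
 \Gamma=\{ty:0\le t\le1,\ y\in B\},
\]
where $B\subset\R^n$ is a closed ball of positive radius, called its \emph{base}.

\begin{prop}\label{Prop:Kernel}
For each finite cone $\Gamma$ and each integer $m\ge1$ there are distributions
$K_\alpha$, $|\alpha|\le m$, such that
\[
 \supp K_\alpha\subseteq\Gamma,\qquad
 \sum_{|\alpha|\le m}\partial^\alpha K_\alpha=\delta_0,\qquad
 \widehat K_\alpha\in S^{-m}.
\]
\end{prop}

By the third property, $\sum_\alpha K_\alpha\ast g_\alpha$ belongs to
$\As_{pq}^s(\R^n)$. By the first two, it agrees with $f$ on any open set $V$ with
$V-\Gamma\subseteq\Omega$. Finitely many cones suffice for a bounded Lipschitz
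domain, and patching the corresponding sums gives Theorem~\ref{Thm:Main}.

\subsection{Two further applications}

The kernels also give the next two results. Neither is used for
Theorem~\ref{Thm:Main}. The first is \cite[Proposition~1.7]{SY}.

\begin{prop}[Anti-derivatives]\label{Prop:Anti}
Given a bounded Lipschitz domain $\Omega$ and $m\ge1$, there are linear maps
$\Sc_\gamma:\Ss'(\R^n)\to\Ss'(\R^n)$, $|\gamma|\le m$, with
$g=\sum_{|\gamma|\le m}\partial^\gamma\Sc_\gamma g$ for all $g\in\Ss'(\R^n)$.
Each $\Sc_\gamma$ is bounded from $\As_{pq}^s(\R^n)$ to $\As_{pq}^{s+m}(\R^n)$,
and $\Sc_\gamma g$ vanishes on $\Omega$ whenever $g$ does.
\end{prop}

The second is the main technical theorem of that paper
\cite[Theorem~1.5]{SY}. Let $\Kb=\{x:x_n>|x'|\}$, and let $\dot\Ss$ be the space
of Schwartz functions whose moments all vanish. Let $\Gf$ be the set of sequences
$\eta_j=2^{(j-1)n}\eta_1(2^{j-1}\cdot)$, $j\ge1$, with $\eta_1\in\dot\Ss$ and
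$\supp\eta_1\subset-\Kb$.

\begin{thm}[Rychkov-type operators]\label{Thm:T}
Let $\omega=\{x_n>\rho(x')\}$, where $\rho$ is Lipschitz with
$\|\nabla\rho\|_{L^\infty}<1$. Let $\eta,\theta\in\Gf$ and $r\in\R$. If $f$ is the
restriction to $\omega$ of a tempered distribution, then the series
\[
 T^{\eta,\theta,r}f:=\sum_{j\ge1}2^{jr}\eta_j\ast(\1_\omega\cdot(\theta_j\ast f))
\]
converges in $\Ss'(\R^n)$. Moreover:
\begin{enumerate}[(i)]
\item $T^{\eta,\theta,r}:\As_{pq}^s(\omega)\to\As_{pq}^{s-r}(\R^n)$ is bounded.
\item For each $m\ge1$ there are $\tilde\eta^\alpha,\tilde\theta^\alpha\in\Gf$,
$|\alpha|=m$, such that
\begin{gather}
 \label{Eqn:Prim}
 \eta_j=2^{-jm}\sum_{|\alpha|=m}\partial^\alpha\tilde\eta_j^\alpha,\qquad
 \theta_j=2^{-jm}\sum_{|\alpha|=m}\partial^\alpha\tilde\theta_j^\alpha,\\
 \label{Eqn:Comm}
 T^{\eta,\theta,r}
 =\sum_{|\alpha|=m}\partial^\alpha T^{\tilde\eta^\alpha,\theta,r-m}
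 =\sum_{|\alpha|=m}T^{\eta,\tilde\theta^\alpha,r-m}\partial^\alpha.
\end{gather}
\item $T^{\eta,\theta,r}f$ is smooth on $\overline\omega^c$. For integers $m\ge0$,
$s<m+r$ and $0<p\le\infty$,
\[
 \sum_{|\alpha|\le m}\big\|\dist(\cdot,\omega)^{m+r-s}\,
 \partial^\alpha T^{\eta,\theta,r}f\big\|_{L^p(\overline\omega^c)}
 \lesssim\|f\|_{\Fs_{p\infty}^s(\omega)}.
\]
\end{enumerate}
\end{thm}

In \cite{SY}, part (iii) is stated for $p\ge1$.

\subsection{Terminology and organization}

We use $\widehat g(\xi)=\int g(x)e^{-2\pi ix\cdot\xi}dx$. Fix
$\widehat\lambda_0\in C_c^\infty\{|\xi|<2\}$ equal to $1$ for $|\xi|\le1$, and put
$\widehat\lambda_k(\xi)=\widehat\lambda_0(2^{-k}\xi)-\widehat\lambda_0(2^{1-k}\xi)$
for $k\ge1$. The quasi-norms of $g\in\Ss'(\R^n)$ in $\Bs_{pq}^s(\R^n)$ and
$\Fs_{pq}^s(\R^n)$ are those of $(2^{ks}\lambda_k\ast g)_{k\ge0}$ in $\ell^q(L^p)$
and $L^p(\ell^q)$, respectively. The indices always range as in
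Theorem~\ref{Thm:Main}, and $\Fs^s_{\infty\infty}$ means $\Bs^s_{\infty\infty}$.
For an open set $\Omega$,
\[
 \|f\|_{\As_{pq}^s(\Omega)}
 :=\inf\{\|g\|_{\As_{pq}^s(\R^n)}:g|_\Omega=f\},\qquad\inf\emptyset=\infty.
\]
A bounded open set is a \emph{Lipschitz domain} if near each boundary point it
coincides, in suitable orthonormal coordinates, with the region above the graph
of a Lipschitz function. Constants implied by $\lesssim$ do not depend on $f$ or
on its extensions, unless we say otherwise.

The proof of Theorem~\ref{Thm:Main} quotes just two textbook facts. Both concern
$\R^n$ only.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $a\in S^\sigma$, then $g\mapsto(a\widehat g)^\vee$ is bounded
from $\As_{pq}^s(\R^n)$ to $\As_{pq}^{s-\sigma}(\R^n)$. This is the multiplier
theorem \cite[Theorem~2.3.7]{Tri83} for $(1+|\xi|^2)^{-\sigma/2}a(\xi)$, combined
with the lifting property \cite[Theorem~2.3.8(i)]{Tri83}.
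\item\label{F2} If $\chi\in C_c^\infty(\R^n)$, then $g\mapsto\chi g$ is bounded on
$\As_{pq}^s(\R^n)$. See \cite[Theorem~2.8.2]{Tri83}.
\end{enumerate}

Section~\ref{Sec:Hist} compares our argument with earlier work.
The complete proof of Theorem~\ref{Thm:Main} consists of
Sections~\ref{Sec:Kernel} and~\ref{Sec:PfMain}. The two applications are proved in
Sections~\ref{Sec:PfAnti} and~\ref{Sec:T}.

\section{Historical Remarks}\label{Sec:Hist}

\subsection{Two earlier approaches}

Triebel proved \eqref{Eqn:Main} for smooth domains in
\cite[Theorem~3.3.5]{Tri83} and stated it for Lipschitz domains in
\cite[Proposition~4.21]{Tri08}. Shi and Yao found a gap in the latter argument and
repaired it. Their proof takes Rychkov's reproducing formula \cite{Ryc}, bounds a
family of Rychkov-type operators by Peetre maximal functions, and constructs
primitives that keep both their support and infinitely many vanishing moments.
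This leads to a formula for the derivatives of the extension on special Lipschitz
domains, which is then transferred to $\Omega$. Yao \cite{Yao} applied the same
scheme to spaces of Morrey type. None of these steps occurs in our proof of
Theorem~\ref{Thm:Main}.

A second approach is implicit in Costabel and McIntosh \cite{CM}, and it is the
shortest earlier one that we know. On a domain starlike with respect to a ball,
their regularized Poincar\'e operator recovers $f$ from $\nabla f$ up to a
constant. They show that it is a pseudodifferential operator of order $-1$ and
note the resulting bounds in $\As_{pq}^s$
\cite[Theorem~3.2 and Remark~3.5]{CM}. A covering by starlike domains and an
induction on $m$ then lead to \eqref{Eqn:Main}. Licht \cite{Lic} has recently used
these operators to construct extensions that commute with the exterior derivative.

The Poincar\'e operator averages over segments from $x$ to a fixed ball, so its
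symbol depends on $x$. The proof in \cite{CM} estimates a symbol in both
variables, passes to an adjoint by the pseudodifferential calculus, and appeals to
the boundedness of pseudodifferential operators on $\As_{pq}^s$. We average over
segments from $x$ to a ball that moves with $x$. The operators are then
convolutions, the symbol estimate is one line, and \ref{F1} suffices. All orders
$m$ are handled at once, and no subdomains are needed.

\subsection{Sources of the argument}

The ingredients are classical. Averaging Taylor's formula is Sobolev's method; see
\cite[Chapter~3]{Bur}. Convolution kernels supported in a cone, applied to
separately extended derivatives, are the basis of Calder\'on's extension
\cite{Cal}. Related representations were developed by Smith \cite{Smi} for
coercive systems, and by Muramatu \cite{Mur} for Besov and Sobolev spaces of
distributions. For the conic operators of Oh and Tataru, and a general theory in
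$W^{s,p}$ with $1<p<\infty$, see \cite{IMOT}. Our symbol estimate is a
translation-invariant form of the computation in \cite[Theorem~3.2]{CM}. Shi and
Yao also obtain convolution operators that gain $m$ derivatives and respect
supports \cite[Section~6.3]{SY}. They derive them from their Theorem~1.5 and use
them for Proposition~\ref{Prop:Anti}.

What we add is the observation that Calder\'on's construction proves
Theorem~\ref{Thm:Main} for all indices, once extension by zero is replaced by
arbitrary extensions and the kernels are treated as multipliers.

\section{The Kernels: Proof of Proposition~\ref{Prop:Kernel}}\label{Sec:Kernel}

Choose $\varphi\in C_c^\infty(\R^n)$ supported in the base of $\Gamma$ with
$\int\varphi=1$, and set $\varphi_\alpha(y)=y^\alpha\varphi(y)/\alpha!$. For
$|\alpha|<m$ let $K_\alpha=\varphi_\alpha$. For $|\alpha|=m$ let
\[
 \langle K_\alpha,u\rangle
 =m\int_0^1\!\!\int_{\R^n}t^{m-1}\varphi_\alpha(y)\,u(ty)\,dy\,dt,
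 \qquad u\in C^\infty(\R^n).
\]
These are finite measures supported in $\Gamma$. Taylor's formula at $y$,
evaluated at $0$, reads
\[
 u(0)=\sum_{|\alpha|<m}\frac{(-y)^\alpha}{\alpha!}\partial^\alpha u(y)
 +m\sum_{|\alpha|=m}\frac{(-y)^\alpha}{\alpha!}
 \int_0^1t^{m-1}(\partial^\alpha u)(ty)\,dt.
\]
Integrating against $\varphi(y)\,dy$ gives
$u(0)=\sum_{|\alpha|\le m}(-1)^{|\alpha|}\langle K_\alpha,\partial^\alpha u\rangle$,
that is, $\delta_0=\sum_{|\alpha|\le m}\partial^\alpha K_\alpha$.

If $|\alpha|<m$, then $\widehat K_\alpha$ is a Schwartz function. If $|\alpha|=m$,
then
\begin{equation}\label{Eqn:Symbol}
 \widehat K_\alpha(\xi)=m\int_0^1t^{m-1}\widehat\varphi_\alpha(t\xi)\,dt.
\end{equation}
Since $\widehat\varphi_\alpha$ is Schwartz, we get, with $k=m+|\beta|$,
\[
 |\partial^\beta\widehat K_\alpha(\xi)|
 \le C_\beta\int_0^1\frac{t^{k-1}\,dt}{(1+t|\xi|)^{k+1}}
 =\frac{C_\beta}{k}(1+|\xi|)^{-k}.
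\]
Hence $\widehat K_\alpha\in S^{-m}$ in both cases.\qed

\section{The Results on Bounded Lipschitz Domains}

\subsection{Proof of Theorem~\ref{Thm:Main}}\label{Sec:PfMain}

If $g$ extends $f$, then $\partial^\alpha g$ extends $\partial^\alpha f$. Since
$(2\pi i\xi)^\alpha\in S^m$ for $|\alpha|\le m$, the second inequality in
\eqref{Eqn:Main} follows from \ref{F1}. We prove the first.

For each $z\in\overline\Omega$ there are a ball $U=B(z,r)$ and a finite cone
$\Gamma$ with
\begin{equation}\label{Eqn:Cone}
 (U\cap\Omega)-\Gamma\subseteq\Omega.
\end{equation}
Indeed, if $z\in\Omega$, take $B(z,2r)\subseteq\Omega$ and any base in $B(0,r)$.
If $z\in\partial\Omega$, take $r$ and coordinates such that $\Omega$ coincides in
$B(z,2r)$ with $\{x_n>\rho(x')\}$, where $\rho$ is $L$-Lipschitz. Then any base in
$\{|y|<r,\ y_n<-L|y'|\}$ will do, because for $x\in U\cap\Omega$ and $y\in\Gamma$
we have $x-y\in B(z,2r)$ and $x_n-y_n>\rho(x')+L|y'|\ge\rho(x'-y')$.

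Cover $\overline\Omega$ by finitely many such balls $U_1,\dots,U_M$, with cones
$\Gamma_1,\dots,\Gamma_M$. Choose $\chi_\nu\in C_c^\infty(U_\nu)$ with
$\sum_\nu\chi_\nu=1$ on $\overline\Omega$. Let $K_{\nu,\alpha}$ be the kernels of
Proposition~\ref{Prop:Kernel} for $\Gamma_\nu$. For $h\in\Ss'(\R^n)$,
\begin{equation}\label{Eqn:Local}
 h|_\Omega=0\quad\Longrightarrow\quad
 (K_{\nu,\alpha}\ast h)|_{U_\nu\cap\Omega}=0,
\end{equation}
since $K_{\nu,\alpha}\ast h$ is supported in $\Omega^c+\Gamma_\nu$, and this set
does not meet $U_\nu\cap\Omega$ by \eqref{Eqn:Cone}.

We may assume that the sum in \eqref{Eqn:Main} is finite. For $|\alpha|\le m$ let
$g_\alpha\in\As_{pq}^{s-m}(\R^n)$ be any extension of $\partial^\alpha f$, and put
\begin{equation}\label{Eqn:F}
 F:=\sum_{\nu=1}^M\chi_\nu\sum_{|\alpha|\le m}K_{\nu,\alpha}\ast g_\alpha.
\end{equation}
Each $g_\alpha-\partial^\alpha g_0$ vanishes on $\Omega$. By \eqref{Eqn:Local},
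\[
 \sum_{|\alpha|\le m}K_{\nu,\alpha}\ast g_\alpha
 =\sum_{|\alpha|\le m}K_{\nu,\alpha}\ast\partial^\alpha g_0
 =\delta_0\ast g_0=f\qquad\text{on }U_\nu\cap\Omega.
\]
Thus $F|_\Omega=f$. Since $\widehat K_{\nu,\alpha}\in S^{-m}$, \ref{F1} and
\ref{F2} give
\[
 \|f\|_{\As_{pq}^s(\Omega)}\le\|F\|_{\As_{pq}^s(\R^n)}
 \lesssim\sum_{|\alpha|\le m}\|g_\alpha\|_{\As_{pq}^{s-m}(\R^n)}.
\]
Taking the infimum over each $g_\alpha$ completes the proof.\qed

\subsection{Proof of Proposition~\ref{Prop:Anti}}\label{Sec:PfAnti}

Keep the notation above, and add $\chi_0=1-\sum_{\nu=1}^M\chi_\nu$ and
$K_{0,\alpha}=K_{1,\alpha}$. Then
$g=\sum_{\nu=0}^M\sum_{|\alpha|\le m}\chi_\nu\,\partial^\alpha(K_{\nu,\alpha}\ast g)$.
By the Leibniz formula
$\chi\,\partial^\alpha u=\sum_{\gamma\le\alpha}\binom\alpha\gamma
(-1)^{|\alpha-\gamma|}\partial^\gamma(u\,\partial^{\alpha-\gamma}\chi)$,
we get $g=\sum_{|\gamma|\le m}\partial^\gamma\Sc_\gamma g$ with
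\[
 \Sc_\gamma g:=\sum_{\nu=0}^M\ \sum_{\alpha\ge\gamma,\ |\alpha|\le m}
 \binom\alpha\gamma(-1)^{|\alpha-\gamma|}
 (\partial^{\alpha-\gamma}\chi_\nu)\,(K_{\nu,\alpha}\ast g).
\]
Boundedness follows from \ref{F1} and \ref{F2}, as $1-\chi_0\in C_c^\infty$. The
terms with $\nu=0$ always vanish on $\Omega$. If $g|_\Omega=0$, the other terms
vanish there by \eqref{Eqn:Local}.\qed

\section{The Rychkov-type Operators: Proof of Theorem~\ref{Thm:T}}\label{Sec:T}

\subsection{Primitives}

Take the kernels of Section~\ref{Sec:Kernel} for a cone $\Gamma$ with base in
$-\Kb$. For $|\alpha|=m$ and $\xi\ne0$, \eqref{Eqn:Symbol} gives
\[
 a_\alpha(\xi):=\lim_{R\to\infty}R^m\widehat K_\alpha(R\xi)
 =m\int_0^\infty t^{m-1}\widehat\varphi_\alpha(t\xi)\,dt.
\]
This function is smooth away from $0$ and homogeneous of degree $-m$. Let
$R\to\infty$ in the identity
$\sum_{|\alpha|\le m}(2\pi iR\xi)^\alpha\widehat K_\alpha(R\xi)=1$. The terms with
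$|\alpha|<m$ tend to $0$, so $\sum_{|\alpha|=m}(2\pi i\xi)^\alpha a_\alpha(\xi)=1$.
If $u\in\dot\Ss$, then $\widehat u$ vanishes to infinite order at $0$, and hence
\begin{equation}\label{Eqn:u}
 u^\alpha:=(a_\alpha\widehat u)^\vee\in\dot\Ss,\qquad
 u=\sum_{|\alpha|=m}\partial^\alpha u^\alpha.
\end{equation}

Suppose also that $\supp u\subset-\Kb$. Since
$|R^m\widehat K_\alpha(R\xi)|\lesssim|\xi|^{-m}$, dominated convergence shows that
$u^\alpha$ is the uniform limit of the functions
$(R^m\widehat K_\alpha(R\,\cdot)\,\widehat u)^\vee$. These are supported in
$\supp u+R\Gamma\subseteq\supp u-\overline\Kb$. The last set lies in $-\Kb$, and it
is closed because $|x|+|y|\le\sqrt2\,|x+y|$ for $x,y\in-\overline\Kb$. Thus
$\supp u^\alpha\subset-\Kb$. Taking $\tilde\eta_1^\alpha=2^m(\eta_1)^\alpha$ and
$\tilde\theta_1^\alpha=2^m(\theta_1)^\alpha$ and dilating, we obtain
\eqref{Eqn:Prim}.

\subsection{The estimates}

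We follow Rychkov's maximal function argument \cite[Section~2]{Ryc}, as \cite{SY}
does for (i). Keeping track of the region of integration gives (iii) as well,
without the decomposition into strips of \cite[Section~5]{SY}.

Let $g\in\Ss'(\R^n)$ extend $f$, and write $d(x)=\dist(x,\omega)$. Set
\[
 h_j=\1_\omega\cdot(\theta_j\ast g),\qquad
 \Pc_j^Ng(x)=\sup_{y\in\R^n}\frac{|\theta_j\ast g(x-y)|}{(1+2^j|y|)^N}.
\]
Since $\omega+\Kb\subseteq\omega$, the function $h_j$ depends only on $f$. In this
section we quote one more result on $\R^n$, Peetre's maximal inequality in the form
of \cite[Theorem~5.1]{BPT}:
\begin{enumerate}[label=(F\arabic*),start=3]
\item\label{F3} If $N>n/\min(p,q)$, then $(2^{js}\Pc_j^Ng)_{j\ge1}$ has
$\ell^q(L^p)$ quasi-norm $\lesssim\|g\|_{\Bs_{pq}^s(\R^n)}$ and $L^p(\ell^q)$
quasi-norm $\lesssim\|g\|_{\Fs_{pq}^s(\R^n)}$.
\end{enumerate}
As $h_j(x-y)=0$ for $|y|<d(x)$, every Schwartz function $u$ satisfies
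\begin{equation}\label{Eqn:Key}
 |u\ast h_j(x)|\le\Pc_j^Ng(x)\int_{|y|\ge d(x)}|u(y)|(1+2^j|y|)^N\,dy.
\end{equation}
In particular, by scaling, for every $\zeta\in\Gf$, every $\alpha$ and every
$L\ge0$,
\begin{equation}\label{Eqn:Decay}
 |\partial^\alpha\zeta_j\ast h_j(x)|
 \lesssim2^{j|\alpha|}(1+2^jd(x))^{-L}\,\Pc_j^Ng(x).
\end{equation}

\begin{proof}[Convergence and proof of (ii)]
Since $g$ is tempered, there are $N_0$ and $C$, depending on $g$, with
$|\theta_j\ast g(x)|\le C2^{jN_0}(1+|x|)^{N_0}$. The same bound follows for
$\Pc_j^{N_0}g(x)$, and by \eqref{Eqn:Decay}, up to a constant, for
$\tilde\eta_j^\alpha\ast h_j(x)$. By \eqref{Eqn:Prim},
\[
 2^{jr}\eta_j\ast h_j
 =2^{j(r-m)}\sum_{|\alpha|=m}\partial^\alpha(\tilde\eta_j^\alpha\ast h_j).
\]
Choosing $m>r+N_0$ shows that the series defining $T^{\eta,\theta,r}f$ converges in
$\Ss'(\R^n)$. Now \eqref{Eqn:Comm} follows termwise from \eqref{Eqn:Prim}.
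\end{proof}

\begin{proof}[Proof of (i)]
Fix $N$ as in \ref{F3} and an integer $m\ge N+|s-r|+1$. The norm
$\|u\|_j=\int|u(y)|(1+2^j|y|)^Ndy$ satisfies $\|u\ast v\|_j\le\|u\|_j\|v\|_j$. For
$j\ge k$, \eqref{Eqn:Prim} gives
\[
 \|\lambda_k\ast\eta_j\|_j
 \le2^{-jm}\sum_{|\alpha|=m}\|\partial^\alpha\lambda_k\|_j\,\|\tilde\eta_j^\alpha\|_j
 \lesssim2^{-(m-N)(j-k)}.
\]
For $k>j$, apply \eqref{Eqn:u} to $\lambda_1\in\dot\Ss$, dilate, and move the
derivatives onto $\eta_j$. This gives
$\|\lambda_k\ast\eta_j\|_j\lesssim2^{-m(k-j)}$. Hence \eqref{Eqn:Key} with
$u=\lambda_k\ast\eta_j$ yields
\[
 2^{k(s-r)}|\lambda_k\ast T^{\eta,\theta,r}f|
 \lesssim\sum_{j\ge1}2^{-|j-k|}\,2^{js}\Pc_j^Ng.
\]
Convolution with $(2^{-|j|})_j$ is bounded on $\ell^q(L^p)$ and $L^p(\ell^q)$,
since the $\min(1,p,q)$-th powers of these quasi-norms are subadditive. Now apply
\ref{F3} and take the infimum over $g$.
\end{proof}

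\begin{proof}[Proof of (iii)]
By \eqref{Eqn:Decay} with $N=N_0$ and $L$ large, each termwise derivative of the
series converges locally uniformly on $\overline\omega^c$. So
$T^{\eta,\theta,r}f$ is smooth there. Let $\tau=m+r-s>0$, $N>n/p$ and
$G=\sup_{j\ge1}2^{js}\Pc_j^Ng$. For $|\alpha|\le m$ and $x\in\overline\omega^c$,
\eqref{Eqn:Decay} with $L=\tau+1$ gives
\[
 d(x)^\tau|\partial^\alpha T^{\eta,\theta,r}f(x)|
 \lesssim G(x)\sum_{j\ge1}\frac{(2^jd(x))^\tau}{(1+2^jd(x))^{\tau+1}}
 \lesssim G(x).
\]
By \ref{F3}, $\|G\|_{L^p}\lesssim\|g\|_{\Fs_{p\infty}^s(\R^n)}$. Take the infimum
over $g$.
\end{proof}

\section{Further Remarks and Open Questions}

\subsection*{Other spaces and domains}
The proof of Theorem~\ref{Thm:Main} applies to any scale of quasi-normed spaces of
tempered distributions that satisfies \ref{F1} and \ref{F2}. Its constant depends
on $\Omega$ only through the cones $\Gamma_\nu$ and the functions $\chi_\nu$. For
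the region above the graph of an $L$-Lipschitz function on $\R^{n-1}$, one cone
suffices and no cutoff is needed. There the constant depends on the domain only
through $L$.

\subsection*{Intermediate derivatives}
In Proposition~\ref{Prop:Kernel} we may replace $K_0$ by
$\sum_{|\alpha|<m}\partial^\alpha\varphi_\alpha\in C_c^\infty$ and set $K_\alpha=0$
for $0<|\alpha|<m$. Then $\widehat K_0$ belongs to every $S^\sigma$, and
\eqref{Eqn:F} gives, for every $\sigma\in\R$,
\[
 \|f\|_{\As_{pq}^s(\Omega)}\lesssim\|f\|_{\As_{pq}^\sigma(\Omega)}
 +\sum_{|\alpha|=m}\|\partial^\alpha f\|_{\As_{pq}^{s-m}(\Omega)}.
\]

\subsection*{Locally uniform domains}
Shi and Yao ask about analogues of their results on locally uniform domains
\cite[Section~7]{SY}. Our argument needs the cone condition \eqref{Eqn:Cone} and
does not answer this question.

\end{document}
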